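\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Norms of log-concave random matrices]{Norms of log-concave random matrices with uncorrelated entries, up to absolute constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, operator norm, log-concave vectors, weak moments.}
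\subjclass[2020]{60B20, 46B09, 15B52}

\begin{document}

\begin{abstract}
Let $X$ have entries $A_{ij}Y_{ij}$, where $A$ is deterministic and $Y$ is isotropic and log-concave as a vector in $\er^{mn}$. We determine $\Ex\|X\colon \ell_{p'}^n\to\ell_q^m\|$ for all $2\le p,q\le\infty$, up to constants which depend neither on the dimensions nor on $p$ and $q$. No independence or symmetry is assumed. This sharpens and extends a theorem of Strzelecka for matrices with i.i.d.\ rows. As consequences we find the optimal powers of the logarithm in that theorem, and we show that independent exponential entries give the largest expected norm, up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction and main result}

Seginer \cite{Seg} showed that the expected spectral norm of a matrix with i.i.d.\ centred entries is comparable to the expected largest Euclidean norm of its rows and columns. Lata{\l}a, van Handel, and Youssef \cite{LvHY} proved the same for independent centred Gaussian entries with arbitrary variances. For such Gaussian matrices and $p,q\ge2$, the norm $\|X\|_{p',q}$ from $\ell_{p'}^n$ to $\ell_q^m$ was estimated up to logarithmic factors by Gu\'edon, Hinrichs, Litvak, and Prochno \cite{GHLP}. Lata{\l}a and Strzelecka \cite{LS} removed these factors, with constants depending on $p$ and $q$. A candidate proof of the sharp dependence on $p$ and $q$ is given in \cite{BMM}. The Gaussian conjectures of \cite{APSS} for the other exponents were settled in \cite{PT}.

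For entries with lighter tails, rows and columns do not determine the norm. For Rademacher matrices Lata{\l}a and \'Swi\k{a}tkowski \cite{LSw} proposed an additional term, built from weak moments. Bounds of this kind for the spectral norm of matrices with independent entries were proved up to iterated logarithms in \cite{LRad,Mel}, and recently without them in \cite{TS}.

Less is known when the entries are dependent. For a deterministic $m\times n$ matrix $A$ with rows $A_i$ and columns $A^{(j)}$, put
\[
D_1=\max_{i\le m}\|A_i\|_p,\qquad D_2=\max_{j\le n}\|A^{(j)}\|_q .
\]
Strzelecka \cite[Theorem 1.1]{Str} proved that if $X_{ij}=A_{ij}Y_{ij}$, the rows of $Y$ are i.i.d., isotropic and log-concave, and $m,p,q\ge2$, then
\begin{equation}\label{eq:old}
\Ex\|X\|_{p',q}\le C(p,q)\Bigl[(\log m)^{1/q}D_1+D_2+(\log m)^{1+1/q}\,\Ex\max_{i,j}|X_{ij}|\Bigr].
\end{equation}
If $Y$ is unconditional, one can instead compare it with a matrix of independent exponential variables \cite{Ldom}, and then use \cite{LS} to get a dimension-free upper bound. This comparison for arbitrary norms is not available without unconditionality.

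In this article we replace \eqref{eq:old} by a two-sided estimate with absolute constants, and we drop the independence of the rows. Recall that a random vector is \emph{log-concave} if it has a density $e^{-h}$, with $h$ convex, on some affine subspace. It is \emph{isotropic} if it is centred and its covariance matrix is the identity. A matrix with independent isotropic log-concave rows is an isotropic log-concave vector in $\er^{mn}$.

Let $\Log k=\max\{1,\ln k\}$, and let $X_{I,J}$ be the submatrix of $X$ with rows in $I$ and columns in $J$. Define
\begin{gather*}
R_1(X)=\sup_{u\in B_{q'}^m}\Ex\|X^Tu\|_p,\qquad R_2(X)=\sup_{v\in B_{p'}^n}\Ex\|Xv\|_q,\\
\sigma_r(X)=\sup_{u\in B_{q'}^m,\ v\in B_{p'}^n}\|\langle u,Xv\rangle\|_{L_r},\\
W_1(X)=\max_{k\ge1}\min_{|I|<k}\sigma_{\Log k}(X_{I^c,[n]}),\qquad
W_2(X)=\max_{k\ge1}\min_{|J|<k}\sigma_{\Log k}(X_{[m],J^c}).
\end{gather*}
An empty matrix has $\sigma_r=0$. The terms $W_1$ and $W_2$ are modelled on the one from \cite{LSw}, in which rows and columns are removed simultaneously.

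\begin{theorem}\label{thm:main}
Let $Y$ be an $m\times n$ random matrix which is isotropic and log-concave as a vector in $\er^{mn}$. Let $A$ be a deterministic $m\times n$ matrix, and let $X_{ij}=A_{ij}Y_{ij}$. Then for all $2\le p,q\le\infty$,
\begin{equation}\label{eq:main}
\Ex\|X\|_{p',q}\sim R_1(X)+R_2(X)+W_1(X)+W_2(X),
\end{equation}
with absolute constants.
\end{theorem}

We have $D_1\lesssim R_1\lesssim pD_1$ and $D_2\lesssim R_2\lesssim qD_2$, see \eqref{eq:RD} below. So for fixed finite $p,q$ the expected norm is of order $D_1+D_2+W_1+W_2$. The next corollary gives explicit bounds. In it, $(a_k^*)_{k\le mn}$ is the non-increasing rearrangement of the numbers $|A_{ij}|$.

\begin{corollary}\label{cor:explicit}
Let $X$ be as in Theorem \ref{thm:main}, $m\ge2$, and $2\le p,q<\infty$. Then
\begin{align}
\Ex\|X\|_{p',q}&\lesssim pD_1+qD_2+\max_k a_k^*\Log k,\label{eq:dimfree}\\
\Ex\|X\|_{p',q}&\lesssim pD_1+qD_2+(\log m)^{2/(p\wedge q)}\,\Ex\max_{i,j}|X_{ij}|.\label{eq:new}
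\end{align}
\end{corollary}

\begin{remark}\label{rem:opt}
Since $2/(p\wedge q)\le1$, inequality \eqref{eq:new} improves both logarithmic factors in \eqref{eq:old}. The remaining factor cannot be replaced by $o((\log m)^{2/(p\wedge q)})$, even if the constants are allowed to depend on $p$ and $q$. For $p\le q$ this is so already for i.i.d.\ rows. The factors $p$ and $q$ are also of optimal order.
\end{remark}

\begin{corollary}\label{cor:exp}
Let $\cE_{ij}$ be i.i.d.\ symmetric exponential variables of variance one. Under the assumptions of Theorem \ref{thm:main},
\[
\Ex\|X\|_{p',q}\lesssim \Ex\max_i\|(A_{ij}\cE_{ij})_j\|_p+\Ex\max_j\|(A_{ij}\cE_{ij})_i\|_q\le 2\,\Ex\|(A_{ij}\cE_{ij})_{i,j}\|_{p',q}.
\]
\end{corollary}

\begin{remark}\label{rem:range}
Formula \eqref{eq:main} does not hold with absolute constants on any square $[p_0,\infty]^2$ with $p_0<2$. We do not know whether it holds with absolute constants when $p\wedge q<2$ and $1/p+1/q\le1$.
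\end{remark}

The main step of the proof shows that, up to the terms $R_1$, $R_2$ and a weak moment, the norm of an $N\times N$ matrix is controlled by submatrices of size $\exp((\ln\ln N)^{16})$. After two such steps a net argument suffices. We rely on two results from 2026 preprints: the Kannan--Lov\'asz--Simonovits (KLS) theorem \cite{BKL}, and Zhang's comparison of weak and strong moments \cite{Zh}. Splitting vectors into sparse and flat parts, and splitting a matrix according to the size of its entries in order to work on a sparse graph, are ideas used for independent entries in \cite{LRad,LS}. The decomposition into blocks of doubly exponential size comes from \cite{LvHY}.

Section \ref{sec:prel} collects the results we quote and proves a concentration lemma. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from the main step, Proposition \ref{prop:local}. That proposition is proved in Sections \ref{sec:far} and \ref{sec:near}. Section \ref{sec:cor} contains the proofs of the corollaries and the examples for Remarks \ref{rem:opt} and \ref{rem:range}.

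{\bf Notation.} The letters $C,c$ stand for positive absolute constants, which may change from line to line. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Further, $p'$ is the H\"older conjugate of $p$, $B_p^n$ is the unit ball of $\ell_p^n$, $|x|=\|x\|_2$, and $[n]=\{1,\ldots,n\}$. For a vector $x$, we write $x^*$ for the non-increasing rearrangement of $(|x_i|)$, and $x_I$ for $x$ with the coordinates outside $I$ set to zero. For a matrix, $\|\cdot\|$ always means $\|\cdot\|_{p',q}$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\section{Preliminaries}\label{sec:prel}

Call a random matrix \emph{admissible} if it is centred, log-concave, and has uncorrelated entries. These are exactly the matrices $X$ of Theorem \ref{thm:main}. Indeed, we may take $A_{ij}=a_{ij}:=\|X_{ij}\|_{L_2}$ and use independent Gaussian variables for those $Y_{ij}$ for which $a_{ij}=0$. A matrix stays admissible if we transpose it, multiply its entries by constants (possibly zero), or move its entries to distinct positions of another matrix. The quantities $R_1,R_2,\sigma_r$ do not increase when we pass to a submatrix. All terms in \eqref{eq:main} are continuous in $1/p$ and $1/q$, so we assume from now on that $p,q<\infty$.

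For a log-concave vector $Z$ and a seminorm $f$ we have \cite[Theorem 2.4.6]{BGVV}
\begin{equation}\label{eq:reg}
\|f(Z)\|_{L_r}\lesssim \frac rs\|f(Z)\|_{L_s}\qquad\text{for } r\ge s\ge1 .
\end{equation}
In particular $\sigma_r\lesssim(r/s)\sigma_s$. We also use the following three theorems.

\begin{theorem}[KLS theorem, {\cite[Theorem 1.1]{BKL}}]\label{thm:KLS}
If $Z$ is log-concave and $f$ is locally Lipschitz, then $\Var f(Z)\lesssim\|\Cov Z\|_{2,2}\,\Ex|\nabla f(Z)|^2$.
\end{theorem}

A standard consequence of the Poincar\'e inequality (see \cite{Mil}) is that, for isotropic log-concave $Y$ and $r\ge2$,
\begin{equation}\label{eq:Lr}
\|f(Y)-\Ex f(Y)\|_{L_r}\lesssim r\,\bigl\||\nabla f(Y)|\bigr\|_{L_r}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Zh}}]\label{thm:Zh}
If $Z$ is log-concave, $f$ is a seminorm, and $r\ge1$, then $\|f(Z)\|_{L_r}\le\Ex f(Z)+C\sup_\varphi\|\varphi(Z)\|_{L_r}$, where $\varphi$ runs over linear functionals with $|\varphi|\le f$.
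\end{theorem}

Bounding a maximum by an $\ell_r$-sum, we deduce that for any family $(X_B)_{B\in\mathcal B}$ of submatrices of an admissible $X$,
\begin{equation}\label{eq:ws}
\Bigl\|\max_{B\in\mathcal B}\|X_B\|\Bigr\|_{L_r}\lesssim\max_{B\in\mathcal B}\Ex\|X_B\|+\sigma_r(X)\qquad\text{for } r\ge\Log|\mathcal B|.
\end{equation}

\begin{theorem}[{\cite[Proposition 3.3]{LSud}}]\label{thm:Sud}
If $Z$ is a centred log-concave vector in $\er^k$ with uncorrelated coordinates, then $\Ex\max_i|Z_i|\gtrsim\min_i\|Z_i\|_{L_{\Log k}}$.
\end{theorem}

Let $X$ be admissible. By \eqref{eq:reg} we have $\Ex|X_{ij}|\gtrsim a_{ij}$ and $\|(X^Tu)_j\|_{L_p}\lesssim p(\sum_ia_{ij}^2u_i^2)^{1/2}$. Jensen's inequality and the triangle inequality in $\ell_{p/2}$ now give
\begin{equation}\label{eq:RD}
D_1\lesssim\max_i\Ex\|X_i\|_p\le R_1,\qquad \Ex\|X^Tu\|_p\lesssim pD_1|u| .
\end{equation}
The same holds for $D_2$, $R_2$ and $\Ex\|Xv\|_q$. Put
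\[
\rho(u,v)=\Bigl(\sum_{i,j}a_{ij}^2u_i^2v_j^2\Bigr)^{1/2}\le|u||v|\max_{i,j}a_{ij}.
\]
This is both the $L_2$-norm of $\langle u,Xv\rangle$ and its Lipschitz constant as a function of $Y$.

For real $k\ge1$, a vector is \emph{$k$-sparse} if it has at most $k$ nonzero coordinates. A vector $u\in B_{q'}^m$ is \emph{$k$-flat} if $|u_i|^{q'}\le1/k$ for all $i$. Every $u\in B_{q'}^m$ is a sum $u'+u''$ of a $k$-sparse and a $k$-flat vector with disjoint supports, and
\begin{equation}\label{eq:flat}
\|u'\|_1\le k^{1/q},\qquad |u''|\le k^{1/q-1/2},\qquad \rho(u'',v)\le D_2k^{-1/2}|v| .
\end{equation}
For the last bound let $1/s=1/2-1/q$. Then $\sum_ia_{ij}^2(u_i'')^2\le D_2^2\|u''\|_s^2$ by H\"older's inequality, and $\|u''\|_s\le k^{1/s-1/q'}=k^{-1/2}$. Flat vectors in $B_{p'}^n$ are defined and estimated in the same way.

The next lemma gives Gaussian-type concentration, uniformly over sparse vectors, at the cost of a logarithmic factor. The use of stochastic localisation for such comparisons goes back to Eldan and Lehec \cite{EL}.

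\begin{lemma}\label{lem:unif}
Let $X$ be admissible, $m,n\le N$, and $L=\ln N\ge1$. Let $U\subset B_2^m$, let $V\subset B_2^n$ consist of $l$-sparse vectors, and suppose that $\rho(u,v)\le\rho$ on $U\times V$. Put $h(x)=\sup_{u\in U}\langle u,x\rangle$. Then
\[
\Ex\sup_{v\in V}|h(Xv)-\Ex h(Xv)|\lesssim L^2\sqrt l\,\rho+N^{-1}\max_{i,j}a_{ij}.
\]
\end{lemma}

\begin{proof}
We first show that for every finite family $\mathcal F$ of $1$-Lipschitz functions on $\er^{mn}$,
\begin{equation}\label{eq:max}
\Ex\max_{f\in\mathcal F}|f(Y)-\Ex f(Y)|\lesssim L\sqrt{\Log|\mathcal F|}.
\end{equation}
Let $(B_t)$ be a Brownian motion independent of $Y$. Let $\mu_t$ be the law of $Y$ given $(sY+B_s)_{s\le t}$, and let $\Sigma_t$ be its covariance matrix. We use three facts from \cite{KL}. The measure $\mu_t$ is $t$-strongly log-concave. The martingale $M_t^f=\int f\,d\mu_t$ satisfies $dM_t^f=\langle\Cov_{\mu_t}(f(x),x),d\tilde B_t\rangle$ for a Brownian motion $\tilde B$. Finally, by \cite[Theorem 61]{KL}, the time $\tau=\inf\{t\colon\|\Sigma_t\|_{2,2}\ge2\}$ satisfies $\Pr(\tau\le t)\le\exp(-1/(Ct))$ for $t\le1/(C\ln^2(mn))$. So we may fix $T=c/L^2$ with $\Pr(\tau\le T)\le N^{-2}$.

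For $t<\tau$, the Cauchy--Schwarz inequality and Theorem \ref{thm:KLS} give
\[
|\Cov_{\mu_t}(f(x),x)|^2\le\|\Sigma_t\|_{2,2}\Var_{\mu_t}f\lesssim1 .
\]
Hence $M^f_{T\wedge\tau}-\Ex f(Y)$ is subgaussian with variance parameter $CT$. By strong log-concavity of $\mu_T$, the variable $f(Y)-M^f_T$ is subgaussian with variance parameter $1/T$. Thus the event $\{\tau>T\}$ contributes at most $CL\sqrt{\Log|\mathcal F|}$ to \eqref{eq:max}. On its complement we use $|f(Y)-\Ex f(Y)|\le|Y|+\Ex|Y|$, which contributes at most $2N\Pr(\tau\le T)^{1/2}\le2$. This proves \eqref{eq:max}.

The set $V$ contains an $N^{-2}$-net of cardinality at most $N^{Cl}$. Apply \eqref{eq:max} to the $\rho$-Lipschitz functions $Y\mapsto h(Xv)$ with $v$ in this net. The expected approximation error is at most $2N^{-2}\Ex\|X\|_{HS}\le2N^{-1}\max a_{ij}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

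Transposition exchanges $p$ and $q$, so for upper bounds we may assume that $p\le q$. The theorem is deduced from the following three statements.

\begin{proposition}\label{prop:local}
There is an absolute constant $N_*$ with the following property. If $X$ is admissible, $m,n\le N$, $N\ge N_*$, $L=\ln N$ and $\ell=\ln L$, then
\[
\Ex\|X\|\lesssim\Lambda:=R_1(X)+R_2(X)+\sigma_L(X)+\max_{|I|,|J|\le\exp(\ell^{16})}\Ex\|X_{I,J}\| .
\]
\end{proposition}

\begin{corollary}\label{cor:moments}
If $X$ is admissible and $r\ge\Log(m\vee n)$, then
\[
\bigl\|\,\|X\|\,\bigr\|_{L_r}\sim R_1(X)+R_2(X)+\sigma_r(X).
\]
\end{corollary}

Setting entries to zero need not decrease norms of a vector which is not unconditional. The next lemma deals with this difficulty on one side.

\begin{lemma}\label{lem:mask}
Let $p\le q$, and let $X'$ be obtained from an admissible $X$ by replacing a fixed set of entries by zeros. Then $R_1(X')\lesssim R_1(X)$.
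\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Lower bound.} Clearly $R_1,R_2\le\Ex\|X\|$. By symmetry it remains to treat $W_1$. Fix $k$, and let $r=\Log k$ and $w=\min_{|I|<k}\sigma_r(X_{I^c,[n]})$. If $u''$ is $r^2$-flat and $v\in B_{p'}^n$, then $\|\langle u'',Xv\rangle\|_{L_r}\lesssim r\rho(u'',v)\le D_2$ by \eqref{eq:reg} and \eqref{eq:flat}. So whenever $|I|<k$, there are $v\in B_{p'}^n$ and an $r^2$-sparse $u\in B_{q'}^m$ vanishing on $I$ such that $\|\langle u,Xv\rangle\|_{L_r}\ge w-CD_2$. We can therefore choose, one after another, $\lceil k/r^2\rceil$ such pairs $(u_t,v_t)$ in which the $u_t$ have disjoint supports. The variables $\langle u_t,Xv_t\rangle$ are uncorrelated, and $\Log\lceil k/r^2\rceil\sim r$. Theorem \ref{thm:Sud} and \eqref{eq:reg} give $\Ex\|X\|\gtrsim w-CD_2$. Since $D_2\lesssim R_2\le\Ex\|X\|$, we get $w\lesssim\Ex\|X\|$.

\emph{Upper bound.} Let $p\le q$, and let $M$ be the right-hand side of \eqref{eq:main}. For $k\ge1$ put $N_k=2^{2^k}$, and choose a set $I_k'$ with $|I_k'|<N_k$ and $\sigma_{\Log N_k}(X_{(I_k')^c,[n]})\le W_1$. If $N_k>m$, take $I_k'=[m]$. Choose sets $J_k'$ of columns in the same way. Put $I_k=J_k=\emptyset$ for $k\le0$, and
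\begin{align*}
I_k&=I_{k-1}\cup I_k'\cup\{i\colon a_{ij}>D_2N_k^{-1/q}\text{ for some }j\in J_{k-1}\},\\
J_k&=J_{k-1}\cup J_k'\cup\{j\colon a_{ij}>D_1N_k^{-1/p}\text{ for some }i\in I_{k-1}\}.
\end{align*}
By induction, $|I_k|,|J_k|\le N_k^2+N_k+N_k^3\le N_k^4$. Let $P_k=I_k\setminus I_{k-1}$ and $Q_k=J_k\setminus J_{k-1}$. The rectangles $P_k\times J_k$ and $I_{k-1}\times Q_k$, $k\ge1$, partition $[m]\times[n]$. Each of the two submatrices with index $k$ has $\sigma_{2^{k+2}}\lesssim M$. For $k\ge2$ this follows from \eqref{eq:reg} and the choice of $I'_{k-1}$ and $J'_{k-1}$, and for $k=1$ from $\sigma_2(X)\le D_1$. By Corollary \ref{cor:moments}, their norms are at most $CM$ in $L_{2^{k+2}}$. Markov's inequality and a union bound over $k$ show that
\[
Z:=\sup_k\bigl(\|X_{P_k,J_k}\|\vee\|X_{I_{k-1},Q_k}\|\bigr)\quad\text{satisfies}\quad\Ex Z\lesssim M .
\]

Let $w=\lceil\log_2q\rceil+4$ and $w'=\lceil\log_2p\rceil+4$. Write $X=X^1+X^2+X^3+X^4$, where the four matrices are supported on the unions over $k$ of
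\[
P_k\times(J_k\setminus J_{k-w}),\qquad P_k\times J_{k-w},\qquad (I_{k-1}\setminus I_{k-w'})\times Q_k,\qquad I_{k-w'}\times Q_k,
\]
respectively. For $v\in B_{p'}^n$, since $q\ge p'$,
\[
\|X^1v\|_q^q\le Z^q\sum_k\|v_{J_k\setminus J_{k-w}}\|_{p'}^{p'}\le wZ^q .
\]
As $w^{1/q}\lesssim1$, we get $\Ex\|X^1\|\lesssim M$. In the same way $\Ex\|X^3\|\lesssim M$.

To estimate $X^2$, fix $k>w$, and put $F_k=X_{P_k,J_{k-w}}$ and $\nu=N_{k-w}$. The matrix $F_k$ has at most $\nu^4$ columns. By the definition of $I_{k-1}$, on its entries we have $a_{ij}\le D_2N_{k-1}^{-1/q}\le D_2\nu^{-8}$. Let
\[
\xi_k=\sup_{\|v\|_{p'}\le1}\bigl|\|F_kv\|_q-\Ex\|F_kv\|_q\bigr| .
\]
The ball in this supremum has a $\nu^{-5}$-net, in the $\ell_\infty$-norm, of cardinality at most $\exp(C\nu^5)$. By \eqref{eq:Lr} with $r=\nu^5$, the maximum over the net has mean at most $CD_2\nu^{-3}$. The approximation error has mean at most $2\nu^{-5}\sum_{j\in J_{k-w}}\Ex\|X^{(j)}\|_q\le2R_2(X)/\nu$. Hence $\sum_k\Ex\xi_k\lesssim M$. For every $v\in B_{p'}^n$, the triangle and Jensen inequalities give
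\[
\|X^2v\|_q\le\Bigl(\sum_k\bigl(\Ex\|F_kv_{J_{k-w}}\|_q\bigr)^q\Bigr)^{1/q}+\sum_k\xi_k\le\Ex\|X^2v\|_q+\sum_k\xi_k .
\]
Therefore $\Ex\|X^2\|\le R_2(X^2)+CM$. In the same way $\Ex\|X^4\|\le R_1(X^4)+CM$, so $\Ex\|X^4\|\lesssim M$ by Lemma \ref{lem:mask}. Finally,
\[
R_2(X^2)\le R_2(X)+\Ex\|X^1\|+\Ex\|X^3\|+\Ex\|X^4\|\lesssim M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
The lower bound is trivial. By Theorem \ref{thm:Zh}, it suffices to bound $\Ex\|X\|$ by $C(R_1+R_2+\sigma_{\Log N})$, where $N=m\vee n$. If $|I|,|J|\le d$, then $\|X_{I,J}\|$ is at most twice the maximum of $|\langle u,X_{I,J}v\rangle|$ over $1/4$-nets of the two unit balls, which have at most $9^d$ elements each. Hence
\begin{equation}\label{eq:net}
\Ex\|X_{I,J}\|\lesssim\sigma_d(X).
\end{equation}
Together with \eqref{eq:reg}, this settles the case of bounded $N$. For large $N$, apply Proposition \ref{prop:local} to $X$, and then to its submatrices with $\exp(\ell^{16})\le N$ in place of $N$. We are left with submatrices of size at most $\exp((16\ln\ell)^{16})\le\ln N$, to which \eqref{eq:net} applies.
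\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mask}]
If $q\le4$, use \eqref{eq:RD}. Otherwise split $u\in B_{q'}^m$ as in \eqref{eq:flat}, with $k=p^4$. Then $\|u'\|_1\lesssim1$ and $|u''|\le1/p$. By \eqref{eq:RD}, $\Ex\|(X')^Tu\|_p\lesssim\max_i\Ex\|X_i\|_p+D_1\lesssim R_1(X)$.
\end{proof}

\section{The case of an exponent separated from two}\label{sec:far}

We begin the proof of Proposition \ref{prop:local} with some reductions, which are used in the next section as well. Replacing $p$ and $q$ by $p\wedge L$ and $q\wedge L$ changes each term by a factor of at most $e^2$. So we may assume that
\[
2\le p\le q\le L,\qquad D_1\vee D_2=1 .
\]
Then $\Lambda\gtrsim1$, and every row and column of $(a_{ij})$ has $\ell_q$-norm at most $1$. Put $\eps=1/2-1/q$.

Given $\theta\in(0,1)$, write $X=X^>+X^\le$, where $X^>$ keeps the entries with $a_{ij}>\theta$. These entries are the edges of a bipartite graph on the rows and columns, of degree at most $\theta^{-q}$. A ball $B$ of radius $s$ in this graph satisfies
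\begin{equation}\label{eq:ball}
\ln|B|\le s\ln(2\theta^{-q}).
\end{equation}
Let $X_B$ be the submatrix whose rows and columns are the vertices of $B$. There are at most $2N$ balls of a given radius. If each has at most $\exp(\ell^{16})$ vertices, then \eqref{eq:ws} and \eqref{eq:reg} give
\begin{equation}\label{eq:balls}
\Bigl\|\max_B\|X_B\|\Bigr\|_{L_{8L}}\lesssim\Lambda .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:local} for $\eps\ge\ell^{-4}$]
Let $K$ be the smallest power of two with $K\ge L^{6/\eps}$, so that $\ln K\lesssim\ell^5$. For a matrix $F$, let $\|F\|_{(K)}$ be the maximum of $\|F^Tu\|_p$ over $K$-sparse $u\in B_{q'}^m$. Equivalently, $\|F\|_{(K)}=\max_{|I|\le K}\|F_{I,[n]}\|$.

\emph{Step 1. We show that $\Ex\|X\|\le\Ex\|X\|_{(K)}+C\Lambda$.} Let $k$ run over the powers of two in $[K,m]$. Let $U_k$ be the set of vectors in $B_{q'}^m$ which are both $k$-sparse and $k$-flat, and put
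\[
h_k(x)=\sup_{u\in U_k}\langle u,x\rangle=k^{1/q}\bar x_k,\qquad\text{where }\bar x_k=\frac1k\sum_{i\le k}x_i^* .
\]
We have $\sum_{k\le i<2k}(x_i^*)^q\le h_k(x)^q\le2\sum_{k/2<i\le k}\bar x_i^q$. By Hardy's inequality,
\begin{equation}\label{eq:hardy}
\Bigl(\sum_{i\ge K}(x_i^*)^q\Bigr)^{1/q}\le\Bigl(\sum_kh_k(x)^q\Bigr)^{1/q}\le4\|x\|_q .
\end{equation}

Fix $k$ and put $l=k^{1-\eps}$. Split $v\in B_{p'}^n$ into an $l$-sparse vector $v'$ and an $l$-flat vector $v''$. For $u\in U_k$, inequalities \eqref{eq:flat} give $|u|\le k^{-\eps}$, $\rho(u,v')\le k^{-1/2}$, and $\rho(u,v'')\le l^{-1/2}k^{-\eps}$. By Lemma \ref{lem:unif},
\[
\Ex\sup_{v'}|h_k(Xv')-\Ex h_k(Xv')|\lesssim L^2\sqrt{l/k}+N^{-1}\lesssim L^{-1}.
\]
Next apply Lemma \ref{lem:unif} to $X^T$, with $U_k$ as the set of sparse vectors, and bound the means by \eqref{eq:RD}. This gives
\[
\Ex\sup_{v''}h_k(Xv'')\lesssim pk^{-\eps}+L^2\sqrt{k/l}\,k^{-\eps}+N^{-1}\lesssim L^{-1}.
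\]
Since $h_k$ is a norm, the variable $\xi_k=\sup_{v\in B_{p'}^n}|h_k(Xv)-\Ex h_k(Xv)|$ satisfies $\Ex\xi_k\lesssim1/L$. There are at most $2L$ values of $k$, so $\sum_k\Ex\xi_k\lesssim1$. By \eqref{eq:hardy} and Jensen's inequality, for all $v\in B_{p'}^n$,
\[
\|Xv\|_q\le\|X\|_{(K)}+\Bigl(\sum_k(\Ex h_k(Xv))^q\Bigr)^{1/q}+\sum_k\xi_k\le\|X\|_{(K)}+4R_2+\sum_k\xi_k .
\]

\emph{Step 2. We show that $\Ex\|X\|_{(K)}\lesssim\Lambda$.} If $q\ge\ln K$, then $\|X\|_{(K)}\le e\max_i\|X_i\|_p$ by \eqref{eq:flat}, and the claim follows from \eqref{eq:ws}. So let $q<\ln K$, and take $\theta=L^{-2}K^{-1/2}$. Lemma \ref{lem:unif}, applied to $(X^\le)^T$, and Lemma \ref{lem:mask} yield
\begin{equation}\label{eq:smallK}
\Ex\|X^\le\|_{(K)}\le R_1(X^\le)+C\lesssim\Lambda .
\end{equation}

For $F=X^>$ we use the classical ball growing argument, which is deterministic. Let $\lambda=\|F\|_{(K)}$ be attained at a $K$-sparse $u$ with $\|u\|_{q'}=1$. Choose a row $i_0$ with $|u_{i_0}|^{q'}\ge1/K$. Let $S_t$ be the set of rows at distance at most $2t$ from $i_0$, and let $\pi_t=\sum_{i\in S_t}|u_i|^{q'}$. Since $1/K\le\pi_t\le1$, there is $t\le\log_2K$ with $\pi_{t+1}\le2\pi_t$. Let $T$ be the set of columns adjacent to $S_t$. The vector $F^Tu$ agrees with $F^Tu_{S_{t+1}}$ on $T$, and with $F^Tu_{S_t^c}$ outside $T$. As $p\ge q'$, it follows that
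\[
\lambda^p\le\|(F^Tu_{S_{t+1}})_T\|_p^p+\lambda^p(1-\pi_t)^{p/q'}\le\|(F^Tu_{S_{t+1}})_T\|_p^p+\lambda^p(1-\pi_t).
\]
Hence $\|(F^Tu_{S_{t+1}})_T\|_p\ge\lambda\pi_t^{1/p}\ge\frac\lambda2\|u_{S_{t+1}}\|_{q'}$. Thus, with $B$ running over the balls of radius $2\log_2K+2$,
\[
\|X^>\|_{(K)}\le2\max_B\|X^>_B\|_{(K)}\le2\max_B\|X_B\|+2\|X^\le\|_{(K)} .
\]
By \eqref{eq:ball}, $\ln|B|\lesssim\ln^3K\lesssim\ell^{15}$. So \eqref{eq:balls} applies if $N_*$ is large enough, and together with \eqref{eq:smallK} it completes the proof.
\end{proof}

\section{The case of exponents close to two}\label{sec:near}

When $\eps$ is very small, flat vectors give no gain, and we use the spectral norm instead. Applying the Poincar\'e inequality to powers of a random matrix is a known way to obtain bounds with a logarithmic loss, see \cite{HT}. The following lemma replaces that loss by a local quantity.

\begin{lemma}\label{lem:spec}
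Let $X$ be admissible, and suppose that all rows and columns of $(a_{ij})$ have Euclidean norm at most $1$. Let $H=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$, $d=m+n$, and $\mu_t=\max_{j\le d}|H^te_j|$. Let $k\ge2\vee\ln d$ be an integer, and let $s=\lceil\log_2k\rceil$. Then
\begin{enumerate}
\item[(i)] $\Ex\|X\|_{2,2}\lesssim1+\|\mu_s^{1/s}\|_{L_{2k}}$;
\item[(ii)] $\Ex\|X\|_{2,2}\lesssim1$ if $\max a_{ij}\le\exp(-C_1\ln^2k)$, where $C_1$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_{ij}=\|H_{ij}\|_{L_2}$, so that $\sum_ib_{ij}^2\le1$ for each $j$. The derivatives of $H$ with respect to the entries of $Y$ are the matrices $b_{ij}(e_ie_j^T+e_je_i^T)$. The entries of $X$ are uncorrelated, so $\Ex H^2$ is diagonal and $\Ex|Hx|^2\le|x|^2$ for all $x$. The Cauchy--Schwarz inequality, applied to $\Ex\langle Hx,H^{t-1}e_j\rangle$, gives
\begin{equation}\label{eq:mean}
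|\Ex H^te_j|^2\le\Ex|H^{t-1}e_j|^2 .
\end{equation}

(i) Let $\lambda_\alpha$ be the eigenvalues of $H$ and $\phi_\alpha$ orthonormal eigenvectors. Put
\[
\Delta_{\alpha\beta}=\sum_{t=0}^{k-1}\lambda_\alpha^t\lambda_\beta^{k-1-t},\qquad S_{\alpha\beta}=\sum_{i,j}b_{ij}^2\phi_\alpha(i)^2\phi_\beta(j)^2 .
\]
Both arrays are symmetric. The derivative of $H^k$ in a direction $E$ has entries $\Delta_{\alpha\beta}\langle\phi_\alpha,E\phi_\beta\rangle$ in the basis $(\phi_\alpha)$. So Theorem \ref{thm:KLS}, applied to each entry of $H^k$, and \eqref{eq:mean} yield
\begin{equation}\label{eq:trace}
\Ex\tr H^{2k}\le\Ex\tr H^{2k-2}+C\,\Ex\sum_{\alpha,\beta\colon|\lambda_\beta|\le|\lambda_\alpha|}\Delta_{\alpha\beta}^2S_{\alpha\beta}.
\end{equation}
In this sum $|\Delta_{\alpha\beta}|\le k|\lambda_\alpha|^{k-1}$, and $\sum_\beta S_{\alpha\beta}\le1$. Therefore $\Ex\tr H^{2k}\lesssim k^2\,\Ex\tr H^{2k-2}$. By H\"older's inequality we get the rough bound
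\begin{equation}\label{eq:rough}
\bigl\|\,\|H\|_{2,2}\bigr\|_{L_{2k}}\lesssim k\qquad\text{for every integer }k\ge2\vee\ln d .
\end{equation}

To improve it, put $\mu=\mu_s^{1/s}$. If $|\lambda_\beta|\le|\lambda_\alpha|/2$, then $|\Delta_{\alpha\beta}|\le2|\lambda_\alpha|^{k-1}$. For the other $\beta$ we use $\sum_\beta\lambda_\beta^{2s}\phi_\beta(j)^2=|H^se_j|^2\le\mu^{2s}$. It shows that if $|\lambda_\alpha|>4\mu$, then
\[
\sum_{\beta\colon|\lambda_\beta|>|\lambda_\alpha|/2}S_{\alpha\beta}\le\max_j\sum_{\beta\colon|\lambda_\beta|>|\lambda_\alpha|/2}\phi_\beta(j)^2\le\Bigl(\frac{2\mu}{|\lambda_\alpha|}\Bigr)^{2s}\le k^{-2}.
\]
Hence the sum in \eqref{eq:trace} is at most $5\tr H^{2k-2}+dk^2(4\mu)^{2k-2}$. Since $Cx^{2k-2}\le\frac12x^{2k}+(2C)^k$ for real $x$, we obtain $\Ex\tr H^{2k}\le C^kd\,(1+\Ex\mu^{2k-2})$. Taking the $2k$-th root gives (i).

(ii) Let $\theta=\max a_{ij}$ and $1\le t\le s$. As a function of $Y$, the quantity $|H^te_j|$ has gradient of length at most $t\theta\|H\|_{2,2}^{t-1}$. By \eqref{eq:Lr}, and by \eqref{eq:rough} with $kt$ in place of $k$,
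\[
\bigl\||H^te_j|-\Ex|H^te_j|\bigr\|_{L_{2k}}\le\theta(Ckt)^t\le1,
\]
provided that $C_1$ is large enough. As $d^{1/(2k)}\le e$, the numbers $\gamma_t=1\vee\|\mu_t\|_{L_{2k}}$ satisfy
\begin{equation}\label{eq:gamma}
\gamma_t\le C+\max_j(\Ex|H^te_j|^2)^{1/2}.
\end{equation}
By the product rule, the Hilbert--Schmidt norm of the derivative of $Y\mapsto H^te_j$ is at most
\[
\sum_{r=0}^{t-1}\Bigl(2\sum_{i,l}b_{il}^2|H^re_i|^2(H^{t-1-r}e_j)_l^2\Bigr)^{1/2}\le\sqrt2\sum_{r=0}^{t-1}\mu_r\mu_{t-1-r}.
\]
Since $2k\ge4$, we have $\|\mu_r\mu_{t-1-r}\|_{L_2}\le\gamma_r\gamma_{t-1-r}$. Theorem \ref{thm:KLS}, \eqref{eq:mean} and \eqref{eq:gamma} now give
\[
\gamma_0=1,\qquad\gamma_t\le C_2\sum_{r=0}^{t-1}\gamma_r\gamma_{t-1-r}\quad(1\le t\le s),
\]
with an absolute constant $C_2$. Comparison with the recursion for the Catalan numbers yields $\gamma_s\le(4C_2)^s$. Thus $\|\mu_s^{1/s}\|_{L_{2k}}\le4C_2$, and (ii) follows from (i).
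\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} for $\eps<\ell^{-4}$]
For $N_*$ large we have $p\le q\le3$. Take $\theta=\exp(-\ell^3)$ and $k=\lceil3L\rceil$, so that $\theta\le\exp(-C_1\ln^2k)$. Note that $\|\cdot\|\le\|\cdot\|_{2,2}$.

\emph{Step 1. We show that $\Ex\|X^\le\|\lesssim1$.} If $\eps=0$, this is Lemma \ref{lem:spec}(ii). Otherwise let $\kappa=e^{1/\eps}$, and note that $\kappa\ge L^9$. For integers $s,t\ge0$, let $X^{[s]}$ keep the entries of $X^\le$ with $\kappa^{-s-1}<a_{ij}^q\le\kappa^{-s}$. For $u\in B_{q'}^m$, let $u^{[t]}$ keep the coordinates with $\kappa^{-t-1}<|u_i|^{q'}\le\kappa^{-t}$. Then $u^{[t]}$ is $\kappa^{t+1}$-sparse. Since $2/q'-1=2\eps$,
\begin{equation}\label{eq:layers}
\sum_te^{2t}|u^{[t]}|^2\le\sum_t\|u^{[t]}\|_{q'}^{q'}\le1 .
\end{equation}
We split the sum $\langle u,X^\le v\rangle=\sum_{s,t}\langle u^{[t]},X^{[s]}v\rangle$ into the parts $s\le t+1$ and $s\ge t+2$.

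Let $\tilde X$ be the matrix obtained by placing the matrices $e^{-s}X^{[s]}$ one below another and deleting the zero rows. It is admissible and has at most $N^2$ rows. An entry coming from $X^{[s]}$ has variance $e^{-2s}a_{ij}^2\le e^2a_{ij}^q$, because $(q-2)/q=2\eps$. So the variances sum to at most $e^2$ in each row and each column of $\tilde X$. Lemma \ref{lem:spec}(ii), applied to $\tilde X/e$, gives $\Ex\|\tilde X\|_{2,2}\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{eq:layers}, for $v\in B_{p'}^n$,
\[
\sum_{s\le t+1}\langle u^{[t]},X^{[s]}v\rangle\le\Bigl(\sum_se^{2s}\sum_{t\ge s-1}|u^{[t]}|^2\Bigr)^{1/2}|\tilde Xv|\lesssim\|\tilde X\|_{2,2}.
\]

The other part is at most $\sum_t\sup_u\|G_t^Tu^{[t]}\|_p$, where $G_t=\sum_{s\ge t+2}X^{[s]}$. The entries of $G_t$ have standard deviations at most $\kappa^{-(t+2)/q}$, and $|u^{[t]}|\le e^{-t}$. By \eqref{eq:RD} and Lemma \ref{lem:unif},
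\[
\Ex\sup_u\|G_t^Tu^{[t]}\|_p\lesssim e^{-t}+L^2(\kappa^{t+1}\wedge N)^{1/2}\kappa^{-(t+2)/q}e^{-t}+\kappa^{-(t+2)/q}.
\]
The first and last terms have bounded sums over $t$. We have $\kappa^{(t+1)/2-(t+2)/q}e^{-t}=e\kappa^{-1/q}$, so each middle term is at most $eL^2\kappa^{-1/q}$. For $t>L$ it is also at most $L^2\kappa^{-1/q}\sqrt Ne^{-t}$. Hence the middle terms sum to at most $CL^3\kappa^{-1/q}\lesssim1$.

\emph{Step 2. We show that $\Ex\|X^>\|\lesssim\Lambda$.} In each row and column of $X^>$ the variances sum to at most $\theta^{2-q}=\exp(2q\eps\ell^3)\lesssim1$. So Lemma \ref{lem:spec}(i) applies to a constant multiple of $X^>$, with $s=\lceil\log_2k\rceil\lesssim\ell$. The vector $H^se_j$ involves only the entries in the ball of radius $s$ around $j$. Consequently, with $B$ running over the balls of radius $s$,
\[
\Ex\|X^>\|\lesssim1+\Bigl\|\max_B\|X^>_B\|_{2,2}\Bigr\|_{L_{2k}} .
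\]
By \eqref{eq:ball}, $\ln|B|\lesssim\ell^4<1/\eps$. Therefore
\[
\|X_B^>\|_{2,2}\le|B|^{2\eps}\|X^>_B\|\lesssim\|X_B\|+\|X^\le\| .
\]
The maximum of the first term is controlled by \eqref{eq:balls}, since $2k\le8L$. By Step 1 and \eqref{eq:Lr}, the $L_{2k}$-norm of the second term is at most $C+Ck\theta\lesssim1$.
\end{proof}

\section{Explicit estimates and their optimality}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By \eqref{eq:RD}, $R_1+R_2\lesssim pD_1+qD_2$. Fix $k$ and put $r=\Log k$. Remove the rows, or the columns, which contain the $k-1$ largest $a_{ij}$. By \eqref{eq:reg}, the remaining matrix has
\begin{equation}\label{eq:Wk}
\sigma_r\lesssim a_k^*\Log k ,
\end{equation}
where $a_k^*=0$ for $k>mn$. This proves \eqref{eq:dimfree}.

If $k>m^2$, then $a_k^*\le(m/k)^{1/p}D_1\le k^{-1/(2p)}D_1$, so the right-hand side of \eqref{eq:Wk} is at most $CpD_1$. Let now $k\le m^2$, $s=p\wedge q$, and $E=\Ex\max|X_{ij}|$. By Theorem \ref{thm:Sud}, fewer than $k$ entries satisfy $\|X_{ij}\|_{L_r}>CE$. Remove the rows, or the columns, which contain them. For $u\in B_{q'}^m$ and $v\in B_{p'}^n$, the array $(u_iv_j)$ lies in the unit ball of $\ell_{s'}^{mn}$. As in \eqref{eq:flat}, it is the sum of an array of $\ell_1$-norm at most $r^{2/s}$ and an array of $\ell_2$-norm at most $r^{2/s-1}$. Use the triangle inequality for the first and \eqref{eq:reg} for the second. Since $\max a_{ij}\lesssim E$, the remaining matrix has $\sigma_r\lesssim r^{2/s}E$. This proves \eqref{eq:new}.
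\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The second inequality is trivial. By \eqref{eq:Wk}, we have $W_1+W_2\lesssim\max_ka_k^*\Log k\lesssim\Ex\max|a_{ij}\cE_{ij}|$. By symmetry it remains to bound $R_2$. We use a known comparison of dependent and independent nonnegative variables, cf.\ \cite{dlP}.

Fix $v\in B_{p'}^n$. Put $b_i^2=\sum_ja_{ij}^2v_j^2$, $\zeta_i=|(Xv)_i|^q$ and $\eta_i=|Cb_i\cE_{i1}|^q$. By \eqref{eq:reg}, for a suitable $C$ we have $\Pr(\zeta_i>t)\lesssim\Pr(\eta_i>t)$ for all $t>0$. Since the $\eta_i$ are independent, for every $\lambda>0$,
\[
\Ex\Bigl(\lambda\wedge\sum_i\zeta_i\Bigr)\lesssim\lambda\wedge\sum_i\Ex(\lambda\wedge\eta_i)\lesssim\lambda\Bigl(1-\prod_i\Ex e^{-\eta_i/\lambda}\Bigr)\le\Ex\Bigl(\lambda\wedge\sum_i\eta_i\Bigr).
\]
Integrating against $\lambda^{1/q-2}\,d\lambda$ gives $\Ex\|Xv\|_q\lesssim\Ex\|(b_i\cE_{i1})_i\|_q$. Moreover, $\|(b_i\cE_{i1})_i\|_q^2\le\sum_jv_j^2\|(a_{ij}\cE_{i1})_i\|_q^2$. By \eqref{eq:reg} we conclude that $R_2\lesssim\max_j\Ex\|(a_{ij}\cE_{ij})_i\|_q$.
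\end{proof}

\begin{proof}[Examples for Remark \ref{rem:opt}]
Let $p\le q$. Let $U$ be uniform on $[-\sqrt3,\sqrt3]^d$, let $\cE$ be an independent symmetric exponential variable of variance one, and put $z=d^{-1/2}(1,\ldots,1)$. The vector
\[
Z=U+\bigl(2^{-1/2}\cE-(1-2^{-1/2})\langle U,z\rangle\bigr)z
\]
is isotropic and log-concave, and $|Z_j-\cE/\sqrt{2d}|\le C$ for all $j$. Let $n=md$, and let every row of $Y$ consist of $m$ copies of $Z$, all copies being independent. Let $A_{ij}=1$ on the $i$-th block of the $i$-th row, and $A_{ij}=0$ elsewhere. Fix $K\ge1$ and take $d=\lceil(\ln m/K)^2\rceil$. For large $m$,
\[
D_1=d^{1/p},\qquad D_2=1,\qquad\Ex\max_{i,j}|X_{ij}|\lesssim K,\qquad\Ex\|X\|\ge(cK-C)d^{1/p}.
\]
Suppose that \eqref{eq:new} held with a constant $C(p,q)$ and a factor $o((\log m)^{2/p})$. Dividing by $d^{1/p}$ and letting $m\to\infty$, we would get $cK-C\le C(p,q)$, which is false for large $K$. For $q<p$ take the transpose, and note that $\log(md)\sim\log m$.

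For a single column of $m$ independent exponential variables, $\Ex\|X\|/D_2\to\|\cE\|_{L_q}\sim q$ as $m\to\infty$, while the other terms in \eqref{eq:dimfree} and \eqref{eq:new} are $o(D_2)$. A single row shows in the same way that the factor $p$ is needed.
\end{proof}

\begin{proof}[Example for Remark \ref{rem:range}]
Let $p=2$, $1<q<2$ and $1/s=1/q-1/2$. Let $X$ be the $n\times n$ diagonal matrix with independent standard Gaussian entries $g_i$ on the diagonal. Then $\|X\|_{2,q}=\|(g_i)\|_s$, so $n^{-1/s}\Ex\|X\|_{2,q}\to\|g_1\|_{L_s}\sim\sqrt s$ as $n\to\infty$. On the other hand, $R_1,R_2\le n^{1/s}$ and $W_1,W_2\lesssim\sqrt{\Log n}$. So the constant in the upper bound in \eqref{eq:main} must be at least $c\sqrt s$, and $s\to\infty$ as $q\uparrow2$.
\end{proof}

\end{document}
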